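# Stability of Euclidean Gravity in a Cavity with Generalized Conformal Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $d$-dimensional Euclidean gravity in a finite cavity, fixing the conformal class of the boundary metric $\gamma_{\mu\nu}$ and the density $\gamma^pK$. Liu, Santos and Wiseman gave partly numerical evidence that for $d=4$ and $p>1/6$ every eigenvalue of the Lichnerowicz operator in an empty spherical cavity has positive real part. We prove this, in all dimensions $d\ge4$, for $p>\frac1{2(d-1)}$. We also show that the threshold does not depend on the shape of the cavity. Every convex flat cavity has a negative mode for $p<\frac1{2(d-1)}$, while every convex flat or hyperbolic cavity is stable for $\frac1{2(d-1)}<p\le\frac{d+1}{2(d-1)}$. We then turn to the four-dimensional Schwarzschild black hole, allowing arbitrary non-static and non-spherical fluctuations. For $1/6<p\le5/6$ it is stable exactly when it is large, even if its specific heat is negative. The main tool is an identity for the real part of an eigenvalue in which the boundary coupling between gravitons and the conformal factor cancels.

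## 1 Introduction

The canonical ensemble for gravity requires a cavity wall [1], and hence a boundary condition. Fixing the induced metric does not give an elliptic problem [2, 3]. Anderson showed that fixing its conformal class and the mean curvature $K$ does [3]. Liu, Santos and Wiseman [4] extended this to a family of elliptic, variational conditions, which fix
$$[\gamma_{\mu\nu}]\qquad\text{and}\qquad\gamma^pK,\qquad\gamma=\det\gamma_{\mu\nu}.\tag{1.1}$$
Anderson's condition is $p=0$, and the Dirichlet condition is the limit $p\to\infty$.

One must next ask which saddle points are stable. The wall couples transverse traceless (TT) fluctuations to the conformal factor, so the Lichnerowicz operator is symmetric only in an indefinite inner product and has complex eigenvalues $\lambda$. Following [4, 5], we call a saddle *stable* if all of them have $\operatorname{Re}\lambda>0$. This is also the condition for mode stability under Ricci flow [6].

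For four-dimensional hot flat space with a spherical wall, the authors of [4] found a negative mode when $p<1/6$ and argued for stability when $p>1/6$. As they point out, the argument is not a proof: it inspects combinations of Bessel functions numerically for finitely many harmonics. For black holes the spectrum was computed numerically in the static spherical sector [4, 5, 6]. This left a puzzle in [4]. For $p>1/6$, sufficiently large black holes have negative specific heat, but no negative mode was found. One possible explanation raised there was that the mode is not static or not spherical.

Later work has mostly addressed other questions. The Lorentzian problem was shown to be ill-posed [7]. An and Huang [8] developed the local structure theory of Einstein metrics with boundary, which concerns $\lambda=0$. Closest to us is the work of Jouttijärvi [9, 10] on the scale invariant condition $p=\frac1{2(d-1)}$. He studies the sign of the second variation of the action on a subspace of fluctuations, with black holes in a box as an example. We know of no earlier proof of stability, including complex eigenvalues, for the conditions (1.1).

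The purpose of this paper is to give such proofs. Call a cavity *convex* if $K_{\mu\nu}\ge0$ and $K$ does not vanish identically. Our first result assumes no symmetry.

**Theorem 1.** *A convex flat or hyperbolic cavity of dimension $d\ge3$ is stable for*
$$\frac1{2(d-1)}<p\le\frac{d+1}{2(d-1)}.\tag{1.2}$$
*A convex flat cavity has a zero mode at $p=\frac1{2(d-1)}$, and a real negative eigenvalue for every smaller $p$.*

This includes hot flat space inside any smooth convex spatial wall, at any temperature. For a round wall we can remove the upper limit on $p$, which establishes the full claim of [4].

**Theorem 2.** *Hot flat space $S^1\times B^{d-1}$, with $d\ge4$ and any radii, is stable if and only if $p>\frac1{2(d-1)}$. It is also stable with Dirichlet conditions.*

Finally, let $x=r_+/r_B$ be the ratio of the horizon and cavity radii for the four-dimensional Schwarzschild solution. It is called large if $x>2/3$.

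**Theorem 3.** *For $1/6<p\le5/6$ the Schwarzschild cavity is stable against all smooth fluctuations if and only if $x>2/3$. In the static spherical sector the same holds for every $p>1/6$. Large black holes have a real negative eigenvalue for every $p<1/6$.*

The paper is organized as follows. Section 2 derives an identity for $\operatorname{Re}\lambda$. Section 3 applies it to empty cavities and section 4 to black holes. We end with a discussion, and give the longer estimates in three appendices.

## 2 An Identity for the Real Part of the Spectrum

### 2.1 The eigenvalue problem

A cavity is a smooth, compact, connected Riemannian Einstein manifold $(\mathcal M,g)$ with non-empty boundary. We assume that its Ricci scalar obeys $R\le0$. Latin indices are bulk indices and Greek indices are tangent to $\partial\mathcal M$. We write $n$ for the outward unit normal, $D$ for the boundary connection, $\int$ and $\oint$ for bulk and boundary integrals, and $*$ for complex conjugation.

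Call a perturbation *admissible* if $h_{\mu\nu}=2\phi\,\gamma_{\mu\nu}$ on $\partial\mathcal M$ for some function $\phi$. Define
$$v_\mu=h_{n\mu},\qquad J=\delta K+K\phi,\qquad q=2(d-1)p-1 .$$
The range (1.2) is $0<q\le d$. A *mode* is a non-zero, smooth, complex, admissible $h$ with
$$\Delta_Lh_{ab}\equiv-\nabla^2h_{ab}-2R_{acbd}h^{cd}=\lambda h_{ab},\qquad\nabla^a\bar h_{ab}=0,\qquad J+qK\phi=0,\tag{2.1}$$
where $\bar h=h-\frac12g\operatorname{tr}h$. The last equation linearizes the condition on $\gamma^pK$. This is the eigenvalue problem of [4].

We will use the standard variation
$$\delta(K^\mu{}_\nu)=\tfrac12(\nabla_nh)^\mu{}_\nu-\tfrac12(D^\mu v_\nu+D_\nu v^\mu)-\tfrac12h_{nn}K^\mu{}_\nu,\tag{2.2}$$
valid whenever $h^\mu{}_\nu$ commutes with $K^\mu{}_\nu$.

### 2.2 Transverse traceless tensors

Let $k$ be admissible and TT, with boundary data $\phi$ and $v$. Then $k_{nn}=-2(d-1)\phi$, and on the boundary
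$$\begin{aligned}
(\nabla_\mu k)_{n\nu}&=D_\mu v_\nu-2d\,\phi K_{\mu\nu},\\
(\nabla_\mu k)_{nn}&=-2(d-1)D_\mu\phi-2K_\mu{}^\nu v_\nu,\\
(\nabla_nk)_{n\mu}&=-2D_\mu\phi-Kv_\mu-K_\mu{}^\nu v_\nu,\\
\gamma^{\mu\nu}(\nabla_nk)_{\mu\nu}&=-(\nabla_nk)_{nn}=D\cdot v-2dK\phi .
\end{aligned}\tag{2.3}$$
The first two lines follow from the Gauss–Weingarten equations, and the last two from the TT conditions. Equation (2.2) then gives
$$J[k]=-\tfrac12D\cdot v.\tag{2.4}$$
Define
$$\mathcal Q_q[k]=\operatorname{Re}\int k^*\!\cdot\Delta_Lk-4(d-2)\operatorname{Re}\oint\phi^*\big(J[k]+qK\phi\big),$$
and let $\mathcal C[k]=C_{acbd}k^{*ab}k^{cd}$, with $C_{abcd}$ the Weyl tensor.

**Claim 1.** *The form $\mathcal Q_q$ has the two expressions*
$$\begin{aligned}
\mathcal Q_q[k]={}&\int\big(|\nabla k|^2-2R_{acbd}k^{*ab}k^{cd}\big)\\
&+\oint\Big[4\big(d^2-(d-2)q\big)K|\phi|^2+2(K\gamma^{\mu\nu}+K^{\mu\nu})v^*_\mu v_\nu-8\operatorname{Re}\phi^*D\cdot v\Big]
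\end{aligned}\tag{2.5}$$
*and*
$$\begin{aligned}
\mathcal Q_q[k]={}&\int\Big(|\nabla k|^2-\frac2d\nabla^ak^{*bc}\nabla_bk_{ac}-\frac{2(d-1)}d\,\mathcal C[k]\Big)\\
&+\oint\Big[4(d-2)(d-q)K|\phi|^2+\frac2d\big((d-1)K\gamma^{\mu\nu}+(d-3)K^{\mu\nu}\big)v^*_\mu v_\nu\Big].
\end{aligned}\tag{2.6}$$

*Proof.* By (2.3) and an integration by parts along the boundary,
$$\operatorname{Re}\oint k^*\!\cdot\nabla_nk=\oint\Big[(2d+4)\operatorname{Re}\phi^*D\cdot v-4d^2K|\phi|^2-2(K\gamma^{\mu\nu}+K^{\mu\nu})v^*_\mu v_\nu\Big].$$
With (2.4) this gives (2.5).

Next integrate $\nabla^a(k^{*bc}\nabla_bk_{ac})$. Commuting derivatives in the bulk and using (2.3) on the boundary, we find
$$\begin{aligned}
&\int\Big(\nabla^ak^{*bc}\nabla_bk_{ac}+\frac R{d-1}|k|^2-\mathcal C[k]\Big)\\
&\qquad=\oint\Big[4d\operatorname{Re}\phi^*D\cdot v-4d^2K|\phi|^2-(K\gamma^{\mu\nu}+3K^{\mu\nu})v^*_\mu v_\nu\Big].
\end{aligned}$$
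Use this to eliminate $\phi^*D\cdot v$ from (2.5). Since $R_{acbd}k^{*ab}k^{cd}=\mathcal C[k]-\frac R{d(d-1)}|k|^2$, the terms in $R$ cancel and we obtain (2.6). $\square$

The bulk manipulation is the one Koiso used on closed Einstein manifolds [11]. The treatment of the boundary terms is in the spirit of Reilly's formula [12].

### 2.3 Removing the coupling to the conformal factor

We use York's decomposition [13], with a vector field that vanishes on the wall:
$$h=k+2u\,g+\mathcal L_Xg,\qquad k\ \text{TT},\qquad X|_{\partial\mathcal M}=0.\tag{2.7}$$
Here $X$ is found by equating the divergences of the traceless parts of $\mathcal L_Xg$ and $h$. This Dirichlet problem has a unique smooth solution, because its quadratic form $\int\big(|\nabla X|^2+(1-\frac2d)|\nabla\cdot X|^2-\frac Rd|X|^2\big)$ is coercive.

The term $\mathcal L_Xg$ changes neither $\gamma_{\mu\nu}$ nor $K$. Hence $k$ is admissible if $h$ is, and
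$$\phi=\phi_k+u,\qquad J=J_k+J_u,\qquad J_k=J[k],\qquad J_u=(d-1)\partial_nu .$$
The three terms in (2.7) need not be eigentensors separately.

**Claim 2.** *Let $h$ be admissible and satisfy the first two equations of (2.1). Put*
$$\mathcal N=\int\Big(|k|^2+2d(d-2)|u|^2+2|\nabla X|^2-\frac{2R}d|X|^2\Big),$$
*which is positive for $h\neq0$. Then*
$$\mathcal N\operatorname{Re}\lambda=\mathcal Q_0[k]+4(d-2)\Big[\int\big((d-1)|\nabla u|^2-R|u|^2\big)+\operatorname{Re}\oint(\phi_k-u)^*J\Big].\tag{2.8}$$
*In particular, every mode obeys*
$$\mathcal N\operatorname{Re}\lambda=\mathcal Q_q[k]+4(d-2)\Big[\int\big((d-1)|\nabla u|^2-R|u|^2\big)+q\oint K|u|^2\Big].\tag{2.9}$$

*Proof.* In de Donder gauge $\Delta_Lh$ equals twice the variation of $R_{ab}-\frac Rdg_{ab}$, with the constant $R$ held fixed. This variation annihilates $\mathcal L_Xg$, so
$$\lambda h=\Delta_Lk-2(d-2)\nabla\nabla u-2\Big(\nabla^2u+\frac{2R}du\Big)g,\tag{2.10}$$
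with trace
$$\lambda\operatorname{tr}h=-4(d-1)\nabla^2u-4Ru.\tag{2.11}$$

Contract (2.10) with $k^*$ and integrate. We have $\int k^*\!\cdot\mathcal L_Xg=0$, and by (2.4) $\int k^*\!\cdot\nabla\nabla u=2\oint(uJ_k^*-\phi_k^*J_u)$. Therefore
$$\lambda\int|k|^2=\int k^*\!\cdot\Delta_Lk+4(d-2)\oint(\phi_k^*J_u-uJ_k^*).\tag{2.12}$$

The gauge condition gives $\int(\mathcal L_Xg)^*\!\cdot\bar h=0$, which reads
$$(d-2)\int u^*\,\nabla\cdot X=\int\Big(|\nabla X|^2-\frac Rd|X|^2\Big).\tag{2.13}$$
Thus $(d-2)\int u^*\operatorname{tr}h=\mathcal N-\int|k|^2$. Multiplying (2.11) by $(d-2)u^*$ and integrating,
$$\lambda\Big(\mathcal N-\int|k|^2\Big)=4(d-2)\Big[\int\big((d-1)|\nabla u|^2-R|u|^2\big)-\oint u^*J_u\Big].$$
Add this to (2.12), take the real part, and use
$$\operatorname{Re}(\phi_k^*J_u-uJ_k^*-u^*J_u)=\operatorname{Re}\big[(\phi_k-u)^*J-\phi_k^*J_k\big].$$
This gives (2.8). For a mode $J=-qK(\phi_k+u)$, so $\operatorname{Re}(\phi_k-u)^*J=qK(|u|^2-|\phi_k|^2)$, and (2.9) follows. $\square$

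No term in (2.9) couples $k$ to $u$. Suppose that $q>0$, that $K\ge0$ is not identically zero, and that $\mathcal Q_q[k]>0$ for $k\neq0$. Then $\operatorname{Re}\lambda\le0$ forces $k=u=0$, and (2.13) gives $X=0$. So **stability follows from positivity of $\mathcal Q_q$ on admissible TT tensors**. Since (2.7) commutes with isometries, this criterion may be applied in each symmetry sector separately.

## 3 Fluctuations about Empty Cavities

### 3.1 Stability of convex cavities

Take a convex flat or hyperbolic cavity and $q\le d$. The Weyl tensor vanishes, the boundary terms in (2.6) are non-negative, and $|\nabla^ak^{*bc}\nabla_bk_{ac}|\le|\nabla k|^2$. Hence
$$\mathcal Q_q[k]\ge\frac{d-2}d\int|\nabla k|^2+\oint K\Big(4(d-2)(d-q)|\phi_k|^2+\frac{2(d-1)}d|v|^2\Big).\tag{3.1}$$
If $\mathcal Q_q[k]=0$, then $k$ is parallel and $v=0$ on the open set where $K>0$. The first line of (2.3) gives $\phi_k=0$ there. So $k$ vanishes at a point, and therefore everywhere. This proves the stability statement of Theorem 1.

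### 3.2 Instability below the threshold

Let the cavity now be flat and convex. For $q=0$ the rescaling $h=g$ is a zero mode, and (2.9) shows that no mode has $\operatorname{Re}\lambda<0$. We now construct a negative mode for each $q<0$.

Fix $s>0$ and consider the problem
$$(\Delta_L+s)h=0,\qquad\nabla^a\bar h_{ab}\big|_{\partial\mathcal M}=0,\qquad h\ \text{admissible},\qquad J\ \text{prescribed}.$$
Anderson proved that $\Delta_L$, with boundary data $\nabla^a\bar h_{ab}$, the traceless part of $h_{\mu\nu}$ and $\delta K$, is an elliptic boundary value problem of index zero [3, §3]. Ours differs from it by lower order terms.

For any solution, $\nabla^a\bar h_{ab}$ is annihilated by $-\nabla^2+s$ and vanishes on the boundary, so it vanishes everywhere. A non-zero solution with $J=0$ would thus be a negative mode for $q=0$. Hence the problem is uniquely solvable. It defines a map $T_s:J\mapsto\phi$, which gains one derivative and depends continuously on $s$. Green's identity for the linearized Einstein operator gives $\oint(\phi_1J_2-\phi_2J_1)=0$ for any two solutions. So $T_s$ is compact and self-adjoint on $L^2(\partial\mathcal M)$.

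For real $J$, equation (2.8) reads
$$E\equiv s\mathcal N+\mathcal Q_0[k]+4(d-1)(d-2)\int|\nabla u|^2=4(d-2)\oint(u-\phi_k)J.\tag{3.2}$$
For $s\ge1$, (3.1) and the trace inequality give $\oint(u^2+\phi_k^2)\le Cs^{-1/2}E$. Together with (3.2) this shows $\|T_s\|=O(s^{-1/2})$ as $s\to\infty$.

For $s\to0$ take $J=K$. Integrating (2.11) and using $\oint J_k=0$, the mean value of $u$ is $2\oint K/(sd\operatorname{Vol}\mathcal M)$. The rest of $u$, and $\phi_k$, contribute $O(E^{1/2})$ to (3.2), by the Poincaré inequality and (3.1). Hence $E=O(1/s)$, and
$$\oint K\,T_sK=\frac{2\big(\oint K\big)^2}{s\,d\operatorname{Vol}\mathcal M}+O(s^{-1/2})\to+\infty .$$

The top of the spectrum of $K^{1/2}T_sK^{1/2}$ therefore takes every positive value as $s$ varies. When it equals $1/|q|$ we obtain a non-zero solution of $J=-qKT_sJ$, which is smooth because $T_s$ gains a derivative. The corresponding $h$ is a mode with $\lambda=-s$. This completes the proof of Theorem 1.

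### 3.3 The spherical cavity for all $p$

Consider $S^1\times B^{m+1}$ with $m=d-2\ge2$. We take the ball to have unit radius, and use proper time $\tau$ and Cartesian coordinates $x^i$. Then $K=m$, and the last equation of (2.1) is $J=-\rho\phi$ with $\rho=mq$. By Theorem 1 it remains to treat $\rho>m(m+2)$ and the Dirichlet condition $\phi=0$.

Suppose that $h$ is a mode with $\lambda=-s$ and $\operatorname{Re}s\ge0$. Form the scalars
$$\operatorname{tr}h,\qquad w=\operatorname{tr}h-2h_{\tau\tau},\qquad b=\partial_\tau(x^ih_{i\tau}),\qquad\alpha=x^ix^jh_{ij},$$
and project them onto a harmonic $e^{i\varpi\tau}Y_\ell$. Put $L=\ell(\ell+m-1)$, $\mu=s+\varpi^2$ and $\mathsf H=\partial_i\partial_i-\mu$. The first two equations of (2.1) give
$$\mathsf H\operatorname{tr}h=\mathsf Hw=0,\qquad\mathsf Hb=-\varpi^2w,\qquad\mathsf H\alpha=2r\partial_r\operatorname{tr}h+2(\operatorname{tr}h-h_{\tau\tau})-4b.$$

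Let $\iota(r)$ be the regular radial solution of $\mathsf H\iota=0$ with $\iota(1)=1$, and let $y(\mu)=\iota'(1)$. A dot will denote $\partial_\mu$, so that $\mathsf H\dot\iota=\iota$ and $\dot\iota(1)=0$. Any regular $G$ obeys
$$G'(1)-yG(1)=\int_0^1\iota\,\mathsf HG\,r^mdr.\tag{3.3}$$
The integrals we need are
$$\int_0^1\iota^2r^mdr=\dot y,\qquad2\int_0^1\iota\dot\iota\,r^mdr=\ddot y,\qquad2\int_0^1\iota\iota'r^{m+1}dr=1-(m+1)\dot y .$$

From now on the fields are evaluated at $r=1$, where $\operatorname{tr}h=w+4\phi$ and $\alpha=w-2(m-1)\phi$. The $\tau$ component of the gauge condition gives $b'+(m-1)b=-\varpi^2w/2$, while (3.3) gives $b'-yb=-\varpi^2\dot yw$. Hence
$$b=-\tfrac12\varpi^2cw,\qquad c\equiv\frac{1-2\dot y}{y+m-1}.$$
The radial profile of this scalar is $b\,\iota-\varpi^2w\,\dot\iota$. Applying (3.3) to $\alpha$ then gives
$$\alpha'-y\alpha=\big(1-(m-1)\dot y\big)\operatorname{tr}h-4\dot y\phi+ew,\qquad e\equiv2\varpi^2(c\dot y+\ddot y).$$
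The normal component of the gauge condition, with (2.2), is $2J=\alpha'+(m-2)\alpha-2m\phi$. Combining these,
$$2J=Zw-2B\phi,\tag{3.4}$$
where
$$Z=y+(m-1)(1-\dot y)+e,\qquad B=(m-1)y+m(m-2)+2m\dot y .$$

A second relation comes from the Gauss equation $2G_{nn}=K^2-K_{\mu\nu}K^{\mu\nu}-R_\gamma$. The variation of its left side is $\lambda\bar h_{nn}=-\frac s2(w-4m\phi)$. The variation of its right side is
$$2(m-1)J+2\delta(K^\tau{}_\tau)-2m(L+\varpi^2)\phi,$$
and $\delta(K^\tau{}_\tau)=y\phi-b$ by (2.2). Thus
$$2(m-1)J=2M\phi-Sw,\qquad S=\tfrac s2+\varpi^2c,\qquad M=m(\mu+L)-y.\tag{3.5}$$

With $J=-\rho\phi$, equations (3.4) and (3.5) force $w=\phi=0$ unless
$$\mathcal D\equiv Z\big(M+(m-1)\rho\big)+S(\rho-B)=0.\tag{3.6}$$
As a check, for $m=2$ and $\varpi=s=0$ this condition gives $p=(2-\ell-2\ell^2)/12$, as found in [4].

In appendix A we prove that $\mathcal D\ne0$ for $\operatorname{Re}s\ge0$ and $\rho>m(m+2)$. We also show there that $\operatorname{Re}Z>0$ and $\operatorname{Re}S\ge0$. This covers the Dirichlet case, in which the two equations give $(S+(m-1)Z)w=0$.

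So $w=\phi=0$ for every harmonic. Then $\operatorname{tr}h=0$, and $h$ is a TT tensor with $\phi=0$. By section 3.1, $\operatorname{Re}\lambda\int|h|^2=\mathcal Q_0[h]>0$, a contradiction. This last step includes all vector and tensor harmonics, and Theorem 2 is proved.

## 4 Black Hole Fluctuations

We now take $d=4$, so $q=6p-1$. In units with $r_+=1$ the background is
$$ds^2=F^2d\tau^2+\frac{dr^2}{F^2}+r^2d\Omega_2^2,\qquad F^2=1-\frac1r,\qquad\tau\sim\tau+4\pi,\qquad1\le r\le r_B=\frac1x.$$
Fluctuations split into sectors with angular momentum $\ell$ and time dependence $e^{iN\tau/2}$, $N\in\mathbb Z$.

### 4.1 Static spherical modes

In the sector $N=\ell=0$, the gauge condition and regularity at the horizon make $h$ diagonal. A prime will denote the derivative with respect to proper distance $l$ from the horizon. The surfaces of constant $l$ have volume factor $A=r^2F$ and principal curvatures $K_\tau,K_\theta,K_\theta$. With $\Sigma^2=\frac23(K_\tau-K_\theta)^2$, the background obeys
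$$A'=KA,\qquad K'=-\tfrac13K^2-\Sigma^2,\qquad R_\gamma=\tfrac23K^2-\Sigma^2 .$$
Here $K>0$, and $\Sigma$ vanishes only at the photon sphere $r=3/2$. Define $W=A\Sigma^2/K^2$ and $V=\int_0^lA$. Since $(A/K)'=\frac43A+W$,
$$\frac AK=\frac43V+\int_0^lW.\tag{4.1}$$

Let $k$ be a regular TT solution of $\Delta_Lk=-sk$ in this sector. Away from the photon sphere, define $\xi(l)$ and $\chi(l)$ by
$$k_{\mu\nu}+2\xi K_{\mu\nu}=2\chi\gamma_{\mu\nu}.$$
Both are regular at the horizon. The TT conditions become $k_{nn}=2K\xi-6\chi$ and $k_{nn}'=-\frac43Kk_{nn}-2\Sigma^2\xi$. They imply
$$(Ak_{nn}/K)'=-6W\chi.\tag{4.2}$$

Now consider $\tilde k=k+\mathcal L_{\xi n}g$. Its two terms change $K$ by $-\frac12K^{\mu\nu}k_{\mu\nu}$ and $\xi K'$, so in total $\delta K=-K\chi$. In other words $J[\tilde k]=0$ on each surface. By (2.2), $\delta(K^\mu{}_\nu)=\chi'\delta^\mu_\nu-\frac12\tilde k_{nn}K^\mu{}_\nu$, and the trace of this gives $\frac12\tilde k_{nn}=\chi+3\chi'/K$. The linearized Gauss equation is then
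$$-sk_{nn}=4K\chi'+(2\chi-\tilde k_{nn})R_\gamma=6\Sigma^2\chi'/K.$$
Combining this with (4.2),
$$(W\chi')'=sW\chi,\qquad\frac{A\xi}3=\frac AK\chi-\int_0^lW\chi.\tag{4.3}$$

Let $h$ be a mode with $\lambda=-s\ne0$, and put $\sigma=\operatorname{tr}h/12$. Then $\nabla^2\sigma=s\sigma$ and
$$h=k+2\sigma g+\frac4s\nabla\nabla\sigma,\tag{4.4}$$
where $k$ is TT and $\Delta_Lk=-sk$. (This decomposition is different from (2.7).) The last term is the diffeomorphism generated by $(2\sigma'/s)\,n$. So admissibility means $\xi=2\sigma'/s$ at the wall, and then $\phi=\chi+\sigma$ and $J=3\sigma'$. With $\rho=qK$, the boundary conditions are
$$s\xi=2\sigma',\qquad3\sigma'+\rho(\chi+\sigma)=0.\tag{4.5}$$

Take a large black hole, so that $W>0$ away from the horizon, and let $q>0$ and $\operatorname{Re}s\ge0$. Integration by parts gives
$$W\chi^*\chi'=\int_0^lW\big(|\chi'|^2+s|\chi|^2\big),\qquad A\sigma^*\sigma'=\int_0^lA\big(|\sigma'|^2+s|\sigma|^2\big).\tag{4.6}$$
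Thus $|\chi|$ and $|\sigma|$ are non-decreasing. If either vanishes at the wall, then (4.5) and (4.6) give $h=0$. Otherwise put $y=\sigma'/\sigma$ at the wall. Then (4.5) becomes
$$\frac{s\xi}{2\chi}+\Big(\frac3\rho+\frac1y\Big)^{-1}=0.\tag{4.7}$$

Suppose first that $\operatorname{Im}s>0$. By (4.6), $\operatorname{Im}y>0$, so the second term in (4.7) has positive imaginary part. So does the first, since by (4.1), (4.3) and (4.6)
$$\operatorname{Im}\frac{sA\xi}{3\chi}=\operatorname{Im}s\,\Big(\frac AK-\frac1{|\chi|^2}\int_0^lW|\chi|^2\Big)\ge\frac43V\operatorname{Im}s .$$
The case $\operatorname{Im}s<0$ follows by conjugation. For real $s>0$ we have $y>0$ and $\xi/\chi\ge4V/A$, so both terms are positive. In no case can (4.7) hold.

For $s=0$ we use (2.7). Equation (2.11) makes $u$ constant, so $J=0$, $\phi=0$ and $\Delta_Lk=0$. By (4.1) and (4.3), $\chi$ is constant and $\xi=4V\chi/A$. Since $k$ is admissible, $\xi=0$ at the wall, and so $k=0$. Then $u=0$ and $X=0$. Large black holes are therefore stable in this sector for all $p>1/6$.

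The remaining cases are not stable.

- Let $x>2/3$ and $q<0$. As $s$ increases from $0$ to $\infty$, so does $y$. The left side of (4.7) tends to $-\infty$ just beyond the point where $3y=-\rho$, and to $+\infty$ as $s\to\infty$. So it has a positive root, which gives a negative mode.
- At $x=2/3$, the $s=0$ solution with $\chi=1$ is admissible, because $K_\tau=K_\theta$ at the wall. Then $k-2\phi_kg$ is a zero mode for every $p$, as noted in [4].
- For $x<2/3$ and $q>0$ there is a real negative eigenvalue, the cavity version of the Gross–Perry–Yaffe mode [14]. We prove this in appendix C.

### 4.2 Stability beyond static spherical symmetry

The other sectors are covered by the following estimate, proved in appendix B.

**Claim 3.** *Let $x\ge2/3$ and $q\le4$. Then $\mathcal Q_q[k]>0$ for every non-zero admissible TT tensor in a sector with $(N,\ell)\ne(0,0)$.*

The projection of a mode onto a sector is either zero or a mode with the same eigenvalue. For $0<q\le4$, Claim 3 and section 2.3 exclude $\operatorname{Re}\lambda\le0$ in all these sectors. Together with section 4.1 this proves Theorem 3.

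For $p>1/6$, a large black hole has negative specific heat precisely when [4]
$$p<\frac{8-16x+9x^2}{12(1-x)(4-3x)}.$$
The right side diverges as $x\to1$. Thus for each $p\in(1/6,5/6]$ there are black holes with negative specific heat and no smooth unstable mode of any kind. For $p=1/3$, the example plotted in [4], they are those with $x>2-2/\sqrt3$.

## 5 Conclusion and Discussion

The coupling of gravitons to the conformal factor at the wall makes the Lichnerowicz spectrum complex, but it drops out of the identity (2.9). This allows stability to be proved without separating variables. In four dimensions, any $p\in(1/6,5/6]$ gives an elliptic boundary condition for which all convex flat cavities, all convex hyperbolic cavities and all large Schwarzschild black holes are stable. The lower limit is sharp for each flat cavity and each large black hole.

We do not claim that the upper limit in (1.2) is sharp. It is where the boundary term in (2.6) changes sign, and we removed it for the round empty cavity and for static spherical black hole modes. Larger $p$ remains open for general convex walls and for the other black hole sectors. We have also not treated a positive cosmological constant.

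Both puzzles raised in [4] are now on a firm footing. By Theorem 2, the empty spherical cavity is Euclidean stable for all $p>1/6$, although its Lorentzian Cauchy problem is ill-posed [7]. By Theorem 3, for $1/6<p\le5/6$ the negative specific heat of very large black holes cannot be explained by a non-static or non-spherical mode. To see it in the Euclidean path integral one would have to admit non-smooth metrics, as suggested in [4], or change the contour prescription behind the criterion $\operatorname{Re}\lambda>0$.

## A The Determinant for the Spherical Cavity

Write $\mu=\mu_1+i\mu_2$, so that $\mu_1\ge\varpi^2$. By conjugation we may take $\mu_2\ge0$. For $\mu_2>0$ we abbreviate $[G]=\operatorname{Im}G/\mu_2$.

**The function $y$.** Let $j$ run over the positive zeros of the Bessel function of order $\nu=\ell+\frac{m-1}2\ge\frac12$. We use the standard facts [15, ch. XV]
$$y=\ell+\sum_j\frac{2\mu}{\mu+j^2},\qquad j\ge\pi,\qquad\sum_j\frac1{j^2}=\frac1{4(\nu+1)},\qquad\sum_j\frac1{j^4}=\frac1{16(\nu+1)^2(\nu+2)} .$$
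The last sum implies $j^2\ge8\nu\ge4(m-1)$. Define $I=\sum_j2j^2/|\mu+j^2|^2$, which equals $[y]$. Estimating term by term,
$$|\dot y|\le I\le\frac1{2\ell+m+1}\le\frac13,\qquad\operatorname{Re}y\ge\ell+\mu_1I,\qquad-\frac{2I}{\mu_1+j_1^2}\le[\dot y]\le0,\tag{A.1}$$
where $j_1$ is the first zero.

**The functions $c$ and $S$.** The radial equation gives $2\mu\dot y=L+\mu-y^2-(m-1)y$. From this and its derivative,
$$\mu c=y-\frac L{y+m-1},\qquad e=\frac{\varpi^2}\mu(1-\eta),\qquad\eta=\Big(m+1+\frac{2L}{y+m-1}\Big)\dot y.\tag{A.2}$$
The meromorphic function $\mu c$ is real on the real axis and preserves the upper half plane. It has poles only at negative $\mu$, vanishes at the origin, and is $o(\mu)$ as $\mu\to+\infty$. The Nevanlinna representation therefore gives $c=\sum_ic_i/(\mu+t_i)$ with $c_i,t_i>0$.

Moreover
$$c(0)=\frac{2\ell+m-1}{(2\ell+m+1)(\ell+m-1)}\le\frac13 .$$
For real $\mu>0$ we have $\mu c\le y$ and $c\le1/y$, so $\mu c\le\sqrt\mu$. Hence
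$$0\le\operatorname{Re}c\le c(\mu_1)\le\tfrac13,\qquad\varpi^2\operatorname{Re}c\le\sqrt{\mu_1},\qquad-\tfrac1{12}\le\varpi^2[c]\le0,$$
where the last bound uses $\mu_1/|\mu+t_i|^2\le1/(4t_i)$. It follows that
$$0\le\operatorname{Re}S\le\tfrac12\mu_1,\qquad0<[S]\le\tfrac12.\tag{A.3}$$

**The function $Z$.** By (A.1), $|L/(y+m-1)|\le\ell$, and so $|\eta|\le1$. With $t=\varpi^2/|\mu|$, equation (A.2) gives $\operatorname{Re}e\ge t^2-t\ge-\frac14$. (If $\mu=0$ then $e=0$.) Therefore
$$\operatorname{Re}Z\ge\operatorname{Re}y+\tfrac5{12}.\tag{A.4}$$

Next,
$$[e]=2\varpi^2\operatorname{Re}c\,[\dot y]+2\varpi^2[c]\operatorname{Re}\dot y+2\varpi^2[\ddot y].$$
The first term lies between $-2I/\pi$ and $0$. The second has modulus at most $I/6$. With $\theta_j=\arg(\mu+j^2)$, the third equals
$$\sum_j\frac{2j^2}{|\mu+j^2|^2}\,\frac{4\varpi^2}{(\mu_1+j^2)^2}\,\cos^2\theta_j\,(4\cos^2\theta_j-1).$$
The middle factor is at most $1/\pi^2$, so this lies between $-I/(16\pi^2)$ and $3I/\pi^2$. Also $0\le-(m-1)[\dot y]\le I/2$. Since $\frac2\pi+\frac16+\frac1{16\pi^2}<1$ and $\frac12+\frac16+\frac3{\pi^2}<1$, we obtain
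$$0<[Z]<2I.\tag{A.5}$$

**The determinant.** For $\mu_2>0$,
$$[\mathcal D]=\operatorname{Re}Z\,[M]+[Z]\big(\operatorname{Re}M+(m-1)\rho\big)+[S](\rho-\operatorname{Re}B)-\operatorname{Re}S\,[B].$$
Here $[M]=m-I$, $\operatorname{Re}M\ge-\operatorname{Re}y$ and $[B]\le(m-1)I$. For $\rho>m(m+2)$ we also have $\rho-\operatorname{Re}B\ge-(m-1)\operatorname{Re}y$. Using (A.1) and (A.3)–(A.5),
$$\begin{aligned}
[\mathcal D]&\ge\big(\operatorname{Re}y+\tfrac5{12}\big)(m-I)-2I\operatorname{Re}y-\tfrac{m-1}2\operatorname{Re}y-\tfrac{m-1}2\mu_1I\\
&\ge(1-3I)\operatorname{Re}y+\tfrac5{12}(m-I)>0 .
\end{aligned}$$
For real $\mu\ge0$ we have $y\le\ell+\mu/3$, so $M\ge(m-1)\mu$. Then
$$\mathcal D\ge(m-1)\big(Z\rho+Z\mu-\tfrac12\mu y\big)>0 .$$
Thus $\mathcal D$ has no zeros with $\operatorname{Re}s\ge0$.

## B Proof of Claim 3

Put $z=1/r$ and $f=F^2=1-z$, so that $0\le f\le\frac13$. In this appendix let
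$$L=\ell(\ell+1),\qquad\nu=\frac{|N|}{2zF},\qquad\kappa=\frac z{2F}.$$
In an orthonormal frame, with $I,J$ tangent to the sphere, write
$$k_{rr}=\tfrac\psi2+\beta,\quad k_{\tau\tau}=\tfrac\psi2-\beta,\quad k_{\tau r}=\zeta,\quad k_{rI}=a_I,\quad k_{\tau I}=b_I,\quad k_{IJ}=-\tfrac\psi2\delta_{IJ}+t_{IJ},$$
with $t$ traceless. Norms and inner products are those of $L^2$ over $\tau$ and the unit sphere at fixed $r$. The connection on the unit sphere is $\hat D$. Define
$$\mathcal B_j=r^2\big(|\nabla k|^2-j\,\mathcal C[k]\big).$$

### B.1 Boundary terms

For $q\le4$, equation (2.6) gives
$$\mathcal Q_q\ge\tfrac12\int\mathcal B_3\,dr.\tag{B.1}$$

For low harmonics we use (2.5) instead. Integrate its last term by parts and complete the square in $v$. The coefficient of $K|\phi|^2$ is then at least
$$32-\frac{4N^2}{z^2(1+3f)(1+f)}-\frac{32fL}{(1+3f)(1+5f)}\ \ge\ 32-4N^2-\frac{32}{15}L .$$
Here we used $rK_\tau=\kappa$, $rK_\theta=F$, $z^2(1+3f)(1+f)\ge1$ and $(1+3f)(1+5f)\ge15f$. Consequently
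$$\mathcal Q_q\ge\int\mathcal B_2\,dr\qquad\text{for }|N|\le2,\ \ell\le2.\tag{B.2}$$

If $|N|\le1$ and $\ell\le1$, the coefficient exceeds $64/3$. At the wall $\psi=-4\phi$ and $r^2FK=r(1+3f)/2\ge3(r-1)$. So the boundary term is at least $4(r_B-1)|\psi|^2$.

This pays for a Hardy inequality. Let $G=2(r-1)/(2-r)$, and expand $\int r(r-1)\big|\partial_r\psi+\frac{G}{r(r-1)}\psi\big|^2dr\ge0$. Since $G(r_B)\le4(r_B-1)$ and
$$\partial_rG-\frac{G^2}{r(r-1)}=\frac2{r(2-r)}\ge2,$$
we obtain
$$\int r^2f\,|\partial_r\psi|^2dr+4(r_B-1)|\psi(r_B)|^2\ge2\int|\psi|^2dr.\tag{B.3}$$
For $|N|,\ell\le1$ we may therefore replace the radial derivative term of $\psi$ in $\mathcal B_2$ by $2|\psi|^2$.

### B.2 Bulk terms

The sectional curvatures are $r^{-3}$ in the $\tau r$ and sphere planes, and $-\frac12r^{-3}$ in the mixed planes. Hence
$$r^2\mathcal C[k]=z\big(2|\psi|^2+|a|^2+|b|^2-2|\beta|^2-2|\zeta|^2-|t|^2\big).$$
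Under rotations of the $\tau r$ plane, $\psi$, $(a,b)$ and $(\beta,\zeta)$ have spins $0$, $1$ and $2$. So
$$r^2|\nabla_\tau k|^2\ge\nu^2|\psi|^2+2(\nu-\kappa)^2\big(|a|^2+|b|^2\big)+2(\nu-2\kappa)^2\big(|\beta|^2+|\zeta|^2\big).$$

The components of $r\nabla_Ik$ are
$$\begin{gathered}
\hat D_Ik_{\tau\tau},\qquad\hat D_I\zeta-Fb_I,\qquad\hat D_Ik_{rr}-2Fa_I,\qquad\hat D_Ib_J+F\zeta\delta_{IJ},\\
\hat D_Ia_J+F\big((\psi+\beta)\delta_{IJ}-t_{IJ}\big),\qquad\hat D_Ik_{JK}+F(\delta_{IJ}a_K+\delta_{IK}a_J).
\end{gathered}$$
Squaring and integrating by parts on the sphere,
$$\begin{aligned}
r^2|\nabla_Ik|^2={}&L\big(|\psi|^2+2|\beta|^2+2|\zeta|^2\big)+2(L-1)\big(|a|^2+|b|^2\big)+(L-4)|t|^2\\
&+f\big(4|\psi+\beta|^2+4|\zeta|^2+10|a|^2+2|b|^2+2|t|^2\big)\\
&+8F\operatorname{Re}\big(\langle\psi+\beta,\hat D\cdot a\rangle+\langle\zeta,\hat D\cdot b\rangle-\langle t,\hat Da\rangle\big).
\end{aligned}\tag{B.4}$$

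For vector harmonics, $|\hat D\cdot a|^2\le L|a|^2$, and the symmetric traceless part of $\hat Da$ has squared norm $\frac12(L-2)|a|^2$. Thus
$$8F|\langle t,\hat Da\rangle|\le(L-2)|t|^2+8f|a|^2 .$$
The coefficient of $|t|^2$ in $\mathcal B_j$ is $L-4+2f+jz\ge L-2$, so $t$ can be discarded. For $j=2,3$ we find
$$\begin{aligned}
\mathcal B_j\ge{}&r^2|\nabla_rk|^2+(L+\nu^2-2jz)|\psi|^2+2\big(L+jz+(\nu-2\kappa)^2\big)\big(|\beta|^2+|\zeta|^2\big)\\
&+\big(2L-2+2f-jz+2(\nu-\kappa)^2\big)\big(|a|^2+|b|^2\big)\\
&+4f\big(|\psi+\beta|^2+|\zeta|^2\big)-8\sqrt{fL}\,\big(|\psi+\beta||a|+|\zeta||b|\big).
\end{aligned}\tag{B.5}$$
For $\ell=1$ we have $t=0$, and may add $8f|a|^2$ on the right. For $\ell=0$ we have $a=b=t=0$.

### B.3 Modes with $\ell\ge2$ or $|N|\ge3$

Use $8\sqrt{fL}\,PQ\le12fP^2+\frac43LQ^2$ on both cross terms, and then $|\psi+\beta|^2\le\frac54|\psi|^2+5|\beta|^2$. The coefficients of $|\psi|^2$, of $|\beta|^2+|\zeta|^2$ and of $|a|^2+|b|^2$ in (B.5) become at least
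$$L+\nu^2-2jz-10f,\qquad2L+2jz+2(\nu-2\kappa)^2-40f,\qquad\tfrac23L-2+2f-jz+2(\nu-\kappa)^2 .$$
All three are positive for $0<f<\frac13$ in the following cases.

- For $\ell\ge3$ take $j=3$. They are at least $6-4f$, $28-40f$ and $3$.
- For $|N|\ge3$ take $j=3$. Since $z^2f\le\frac4{27}$, we have $\nu^2>15$. Also $\nu-\kappa\ge\nu-2\kappa\ge(1+5f)/(2F)\ge\sqrt5$. They are at least $9-4f$, $14-40f$ and $5$.
- For $\ell=2$ and $|N|\le2$ take $j=2$. They are at least $2-6f$, $16-44f$ and $4f$.

Then (B.1) or (B.2) gives $\mathcal Q_q\ge0$.

### B.4 Modes with $\ell\le1$ and $|N|=1,2$

We use $j=2$. For $|N|=2$ we have $\nu^2\ge\frac{27}4$. For $|N|=1$ we have $\nu^2\ge\frac1{4f}+\frac12$, and may use (B.3).

When $\ell=0$, the only coefficient in (B.5) that could be negative is that of $|\psi|^2$, namely $\nu^2-4z$. It is positive for $|N|=2$. For $|N|=1$, (B.3) raises it to $\nu^2+4f-2>0$.

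When $\ell=1$, the terms in $\zeta$ and $b$ are at least
$$8|\zeta|^2-8\sqrt{2f}\,|\zeta||b|+4f|b|^2\ge0,\tag{B.6}$$
for any $N$. For $N\ne0$ we have $\nu-\kappa\ge F$, so the coefficient of $|a|^2$ is at least $14f$. Minimizing over $a$ costs at most $\frac{16}7|\psi+\beta|^2$. Using $|\psi+\beta|^2\le\frac32|\psi|^2+3|\beta|^2$, we are left with
$$\big(\nu^2+10f-\tfrac{38}7\big)|\psi|^2+\big(\tfrac87+8f\big)|\beta|^2 .$$
This is positive for $|N|=2$. For $|N|=1$, (B.3) raises the first coefficient to at least $\sqrt{10}+\frac12-\frac{24}7>0$.

### B.5 Modes with $\ell=1$ and $N=0$

Here we also need the angular part of the transversality condition,
$$rF\partial_ra=\tfrac12\hat D\psi-(\kappa+3F)a .$$
Write $a=F\hat D\eta+a^\perp$, with $\eta$ a scalar and $\hat D\cdot a^\perp=0$. Then $r^2|\nabla_rk|^2$ contains the term $|\psi-(1+5f)\eta|^2$. The field $a^\perp$ decouples with a positive coefficient, and $\zeta,b$ are covered by (B.6).

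By (B.3) and (B.4), the remaining terms are at least
$$\begin{aligned}
&4f|\psi|^2+(4+4z+8\kappa^2)|\beta|^2+4f|\psi+\beta-2\eta|^2\\
&\qquad+(24f^2+z^2-16f)|\eta|^2+|\psi-(1+5f)\eta|^2 .
\end{aligned}$$
The coefficient of $|\beta|^2$ is at least $\frac{28}3\ge28f$. So the second and third terms together are at least $\frac72f|\psi-2\eta|^2$. This leaves
$$\big(1+\tfrac{15}2f\big)|\psi|^2-2(1+12f)\operatorname{Re}\langle\psi,\eta\rangle+(2+6f+50f^2)|\eta|^2,$$
whose determinant is $1-3f-49f^2+375f^3$. Since $2f+375f^3\ge49f^2$, the determinant is at least $1-5f$. For $f\ge\frac15$ it exceeds $1-3f$. It is therefore positive on $[0,\frac13]$.

We have now shown $\mathcal Q_q\ge0$ in every sector except $N=\ell=0$. In each case, equality forces $\psi=0$ and $\nabla_rk=0$. Then $\phi=0$, and the boundary terms in (2.5) and (2.6) reduce to positive definite forms in $v$, so $v=0$. Thus $k$ vanishes at the wall, and hence everywhere. $\square$

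## C The Negative Mode of Small Black Holes

We use the notation of section 4.1, with $r_B>3/2$, $\rho>0$ and real $s\ge0$.

The diagonal, traceless, static spherical solutions of $\Delta_Lk=-sk$ that are regular at the horizon form a two-dimensional space. The divergence maps it to the one-dimensional space of regular radial vectors annihilated by $\nabla^2-s$. So there is a TT solution, and by (4.3) it is unique up to scale. Normalized by $\chi(0)=1$, it is continuous in $s$ and analytic across the photon sphere.

Choose the regular scalar $\sigma$ so that $2\sigma'=s\xi$ at the wall. By (4.5), the tensor (4.4) is a mode if
$$\mathcal F(s)\equiv\rho\chi+\frac{s\xi}2\Big(3+\frac\rho y\Big)$$
vanishes at the wall, where $y>0$ for $s>0$. At $s=0$ we have $\chi=1$ and $\xi=4V/A$ for all $r$, by analyticity. So $\mathcal F>0$ for small positive $s$.

For large $s$, put $\Delta=K_\tau-K_\theta$ and $\Psi_0=\sqrt A\,\Delta/K$. The function $\Psi=\Psi_0\chi$ is smooth across the photon sphere, and by (4.3)
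$$\Psi''=\big(s+\Psi_0''/\Psi_0\big)\Psi .$$
The potential is regular at the photon sphere. Indeed $\Delta'=-K\Delta-r^{-2}$, so $\Delta$ has a simple zero there, with $\Delta''=-\frac53K\Delta'$. At the same point $\sqrt A/K$ has logarithmic derivative $\frac56K$, and hence $\Psi_0''=0$.

At a fixed point between the horizon and the photon sphere, $\Psi>0$ and $\Psi'/\Psi\ge\Psi_0'/\Psi_0$ for all $s\ge0$. By Sturm comparison, for large $s$ the function $\Psi$ stays positive up to the wall, where $\Psi'/\Psi=O(\sqrt s)$. But $\Psi_0<0$ at the wall. So for large $s$ we have $\chi<0$ there, and also
$$\xi=\frac3K\Big(\chi-\frac{\Sigma^2\chi'}{sK}\Big)<0 .$$
Thus $\mathcal F<0$ for large $s$. It vanishes at some $s>0$, which gives a mode with $\lambda=-s<0$.
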